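\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\varepsilon}

\title{The growth exponent of shortest paths\\ in polynomial lemniscate sublevel sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
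\maketitle

\begin{abstract}
Let $f$ be monic of degree $n$ with zeros in the closed unit disk, and consider the shortest path from $0$ to the unit circle on which $|f|\le1$. Erd\H{o}s asked how the supremum $S(n)$ of its length grows, and Pendyala showed that $c\sqrt{\log n}\le S(n)\le\pi n$. We prove that $S(n)$ obeys a power law: there is a constant $\sigma$ such that
\[
 n^{\sigma-o(1)}\le S(n)\le Cn^{\sigma}(\log n)^4,
 \qquad 0.16<\sigma\le 1-\frac1{\sqrt2}=0.2928\ldots .
\]
The number $\sigma$ is the extremal length exponent for gradient lines of subharmonic functions. The proof uses a degree-halving descent, quasiconformal surgery, integral means of univalent functions, and Julia curves of quadratic rational maps.
\end{abstract}

\section{Introduction}

Let
\[
 f(z)=\prod_{j=1}^n(z-a_j),\quad |a_j|\le1,
 \qquad E_f=\{z:|z|\le1,\ |f(z)|\le1\}.
\]
Clunie and Netanyahu showed that $E_f$ connects the origin to the unit circle, and Erd\H{o}s asked how long the shortest connection can be. The question is Problem 4.22 of \cite{Hayman,HL} and Problem 1120 of \cite{Bloom}. Pendyala \cite{Pendyala} proved that the extremal length lies between $c\sqrt{\log n}$ and $\pi n$. A related linear bound, for paths of steepest descent of $|f|$, is due to Roy \cite{Roy}.

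We show that the extremal length is $n^{\sigma+o(1)}$ for a constant $\sigma$, and that $0.16<\sigma<0.293$. We do not find the numerical value of $\sigma$.

The situation resembles that of the coefficient problem for bounded univalent functions and of Littlewood's problem on spherical derivatives. There too the sharp exponent is known only as the solution of an extremal problem \cite{CJ,BS}. The idea of iterating one nearly extremal configuration comes from the fractal approximation of Carleson--Jones \cite{CJ} and Makarov \cite{Makarov}. The difficulty here is that a gradient line must pass through every copy, while all charges stay positive.

The proof has two parts. The first gives the existence of $\sigma$. Starting from the reflected polynomial used in \cite{Pendyala}, we find an exit path made of $O(\log n)$ gradient lines, each surrounded by a tube of unit flux. Any one long tube is then embedded in a uniform stream flowing past finitely many sources. Such streams can be substituted into one another with logarithmic losses, and each of them produces a maze. The second part estimates $\sigma$. The upper estimate combines a weak $L^2$ inequality with the integral means theorem of Binder, Ivrii, Prause and Smirnov \cite{BIPS}, which builds on \cite{OpenAI}. The lower estimate comes from tubes that follow a Julia curve.

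The precise statement is as follows.

\begin{definition}
$S(n)$ is the supremum, over all $f$ as above, of the infimum of the lengths of paths in $E_f$ from $0$ to $\partial\D$.
\end{definition}

\begin{theorem}[Main theorem]\label{thm:main}
The limit $\sigma=\lim_{n\to\infty}\log S(n)/\log n$ exists, and
\[
 0.16<\sigma\le1-\frac1{\sqrt2}.
\]
Moreover, $S(n)\le Cn^\sigma(\log n)^4$ for all $n\ge2$, with an absolute constant $C$. The lower bound $n^{\sigma-o(1)}$ is attained by polynomials with all zeros on the unit circle.
\end{theorem}

\section{Preliminaries and normalizations}

We write $D(a,r)$ for a disk, $\HH$ for the upper half-plane, $\ell$ for length, and $G_K$ for the Green function of the complement of $K$ with pole at infinity. Rectangles in $\C$ are written as products. Unless stated otherwise, $c$, $C$ and implied constants are absolute, and $N\ge3$. We use the distortion theorems of Koebe, Beurling's estimate and extremal length as in \cite{GM}, and the basic theory of quasiconformal maps as in \cite{AIM}.

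\begin{definition}[Flow arcs]
Let $v$ be subharmonic in $\C$, with $e^v$ continuous and $v\le N\log|z|+O(1)$ at infinity. Suppose that $\phi$ is univalent on $(s-1,t+1)\times(-1,1)$ and $v(\phi(w))=\Re w$. Then $\gamma=\phi([s,t])$ is a \emph{flow arc of mass $N$}. Let $L(N)$ be the supremum of $\ell(\gamma)/\diam\gamma$ over all such arcs.
\end{definition}

If such a function $v$ is nonpositive on a continuum $K$, then $v\le NG_K$ by the maximum principle. Hence
\begin{equation}\label{eq:BW}
 v(z)\le CN\log\Bigl(2+\frac{\dist(z,K)}{\diam K}\Bigr).
\end{equation}

\begin{definition}[Streams]
A \emph{stream of size $m\ge1$ and width $\delta>0$} is a pair $(H,\phi)$ such that:
\begin{enumerate}
\item $H(z)=e^{mz}p(z)$, where $p$ is a polynomial of degree at most $m$ with all zeros in $\overline\D$;
\item $\phi$ is univalent on $|\Im w|<\delta$, and $H(\phi(w))=e^w$;
\item $\phi(x)\to\infty$ as $x\to-\infty$, and the \emph{axis} $\phi(\R)$ meets $\D$.
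\end{enumerate}
Its \emph{length} is $\ell(\phi(\R)\cap\D)$. Let $T(m)$ be the supremum of the lengths of streams of width $1$ and size at most $m$.
\end{definition}

The power $(H^k,\phi(\cdot/k))$ has size $km$, width $k\delta$, and the same axis. Until Section~\ref{sec:final}, we \emph{define}
\begin{equation}\label{eq:sigma}
 \sigma=\liminf_{m\to\infty}\frac{\log T(m)}{\log m}.
\end{equation}

\begin{lemma}[Shape of a stream]\label{lem:shape}
There is an absolute $A_0\ge10$ such that, for every stream and $|y|<\min(\delta,1)$, the curve $\phi(\R+iy)$ lies in $|\Im z|\le A_0$. It crosses each line $\Re z=x$ with $|x|\ge10$ exactly once, from left to right, with slope at most $1/8$ in absolute value.
\end{lemma}

\begin{proof}
For $|z|\ge10$ we have $|H'/H-m|\le m/9$. In that region the curves therefore move to the right with slope at most $1/8$, and $|\phi'|\le9/8$. In each half-plane $\pm\Re z\ge10$, the argument of $p$ varies by at most $\pi m$, so $\Im z$ varies by at most $\pi$ along a curve. The axis meets $\D$ and tends to infinity at both ends, so these facts give the claim for $y=0$. Far to the left the other curves are within distance $2$ of the axis, and the same facts apply to them.
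\end{proof}

\section{The maze of a stream}

\begin{proposition}[Maze]\label{prop:maze}
If $n\ge Cm$, then $S(n)\ge cT(m)$. Polynomials with all zeros on $\partial\D$ suffice.
\end{proposition}

\begin{proof}
Take a stream admitted in $T(m)$, and let $(H,\phi)$ be its tenth power. Let the axis cross the lines $\Re z=-10$ and $\Re z=10$ at $z_0=\phi(x_0)$ and $\phi(x_1)$. Then $x_1-x_0\ge1$. Put $Q=[x_0-1,x_1]\times[-\pi,\pi]$. By Lemma~\ref{lem:shape} and Koebe's theorem, there is an absolute $A$ such that $\varphi=(\phi-z_0)/A$ maps $Q$ into $D(0,1/2)$. Set
\[
 h(z)=1-\frac{H(z_0+Az)}{H(z_0)},\qquad\text{so that}\qquad h(\varphi(w))=1-e^{w-x_0}.
\]
Let $W$ be the image under $\varphi$ of the top, bottom and left sides of $Q$. Then $\Re h\ge1-1/e$ on $W$. Also $|h|\le e^{Cm}$ on $D(0,2)$. Hence a Taylor polynomial $P$ of $h$, of degree $d\le Cm$, satisfies $P(0)=0$ and $\Re P\ge1/2$ on $W$.

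Choose $\eps=e^{-Cm}$ with $|\eps P|\le1/2$ on $\D$. For $n>d$ put
\[
 g=1+\eps P,\qquad g^*(z)=z^d\,\overline{g(1/\bar z)},\qquad f=g+z^{n-d}g^*.
\]
Then $f$ is monic of degree $n$. Since $|g^*|\le|g|$ in $\D$, it has no zeros in $\D$. It is self-inversive, so all its zeros lie on $\partial\D$. On $W$ we have $\Re f\ge1+\eps/2-2^{1+d-n}>1$ once $n\ge Cm$.

A path in $E_f$ from $0=\varphi(x_0)$ to $\partial\D$ must therefore leave $\varphi(Q)$ through the image of the right side. Since $|\varphi'(x+iy)|\ge c|\phi'(x)|$ on $Q$, its length is at least $c\int_{x_0}^{x_1}|\phi'|$. This integral is at least the length of the stream.
\end{proof}

\section{Reciprocal sweeping and degree halving}

\begin{proposition}[Exit along few flow arcs]\label{prop:halving}
For $n\ge2$,
\[
 S(n)\le4(1+\log_2n)L(2n).
\]
\end{proposition}

\begin{proof}
As in \cite{Pendyala}, put $g(z)=\prod(1-\overline{a_j}z)$. Then $g(0)=1$, $g$ has no zeros in $\D$, and $|f|\le|g|$ on $\overline\D$. If $g$ is constant, a radius is admissible. Otherwise we construct a path in $\{|g|\le1\}$ from $0$ to a zero of $g$.

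Suppose that we have reached $z_j$, with $w_j=g(z_j)\ne0$, and have chosen a component $U_j$ of $\{|g|<|w_j|\}$ with $z_j\in\partial U_j$. Initially $z_0=0$. Consider the disks
\[
 B_\rho=D\bigl((1-\rho)w_j,\rho|w_j|\bigr),\qquad0<\rho\le1/2.
\]
For small $\rho$ there is a branch $\varphi:B_\rho\to U_j$ of $g^{-1}$ tending to $z_j$ at $w_j$. Take the largest $\rho\le1/2$ to which it continues. Being algebraic and bounded, $\varphi$ is continuous on $\overline{B_\rho}$.

If $\rho=1/2$, put $w_{j+1}=0$. If $\rho<1/2$, there is a point $w_{j+1}\in\partial B_\rho\setminus\{w_j\}$ whose image is a critical point of $g$. Indeed, near $w_j$ the branch extends to all nearby points of $\{|w|<|w_j|\}$, so the obstruction lies elsewhere. In both cases, join $z_j$ to $z_{j+1}=\varphi(w_{j+1})$ by the image of two radii of $B_\rho$.

In the first case we stop. In the second, $\{|g|<|w_{j+1}|\}$ has at least two sectors at $z_{j+1}\in U_j$. They lie in different components, by the maximum principle. Let $U_{j+1}$ be one of these components that contains at most half of the zeros of $g$ in $U_j$. Every component contains a zero, so there are at most $1+\log_2n$ steps.

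Consider one radius, from a boundary point $w'$ to the center $w_*$. Since $|e^{w/2}-1|<1$ on $(-\infty,1)\times(-1,1)$, we may set
\[
 \phi(w)=\varphi\bigl(w'+(w_*-w')e^{w/2}\bigr),\qquad
 v=2\log\Bigl|\frac{g-w'}{w_*-w'}\Bigr|.
\]
Thus every compact subarc of the image of the radius that omits $\varphi(w')$ is a flow arc of mass $2n$. Stop the path when it first meets $\partial\D$. It then lies in $E_f$, and each radius contributes at most $2L(2n)$ to its length.
\end{proof}

It remains to compare $L$ with $T$. This takes the next three sections.

\section{Crossing estimates for flow arcs}

\begin{lemma}[Few crossings]\label{lem:cross}
A flow arc of mass $N$ has at most $C\log N$ nonoverlapping subarcs that cross a given annulus $\{r<|z-a|<2r\}$.
\end{lemma}

\begin{proof}
Take $a=0$ and $r=1$, and shorten the subarcs to crosscuts. By Koebe's theorem, only boundedly many of their parameter intervals meet a given unit interval. We may therefore keep a fixed proportion of them, say $k\ge2$, whose parameter intervals are at mutual distance at least $1$.

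These crosscuts divide the annulus into $k$ quadrilaterals. One has area at most $3\pi/k$, so it is conformally equivalent to $(-\lambda,\lambda)\times(0,1)$, where $2\lambda\ge k/(3\pi)$ and the crosscuts are the horizontal sides. Arrange that the later crosscut is on top. Subtract a constant from $v$ so that $v\le0$ on the bottom and $v\ge1$ on the top. By \eqref{eq:BW}, $v\le CN$ throughout.

Near the top, $v$ is harmonic and has zero normal derivative. Even reflection gives a subharmonic function on $(-\lambda,\lambda)\times(0,2)$ that is nonpositive on both horizontal sides. Evaluating at the center gives $1\le CNe^{-\pi\lambda/2}$. Hence $k\le C\log N$.
\end{proof}

\begin{lemma}[A small long piece]\label{lem:piece}
Fix $0<\eta<1$, and let constants depend on $\eta$. Let $\gamma=\phi([s,t])$ be a flow arc of mass $N$, with $\ell(\gamma)=\Lambda\diam\gamma$ and $\Lambda\ge C\log N$. There are $s+1\le x'<x''\le t$ such that, with $\rho=\diam\phi([s,x'])$,
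\[
 \diam\phi([x',x''])\le2\eta\rho,\qquad
 \ell(\phi([x',x'']))\ge\frac{c\Lambda\rho}{\log N}.
\]
\end{lemma}

\begin{proof}
A unit parameter interval contributes at most $C\diam\gamma$ to the length, so $t>s+1$. Put $x_0=s+1$ and $\rho_j=\diam\phi([s,x_j])$. Let $x_{j+1}$ be the first $x>x_j$ with $|\phi(x)-\phi(x_j)|=\eta\rho_j$, or $t$ if there is none in $[x_j,t]$.

The points $\phi(x_j)$ with $r\le\rho_j<2r$ lie in $O(\eta^{-2})$ disks of radius $\eta r/4$. Except for the last piece, a piece starting in such a disk leaves its double. By Lemma~\ref{lem:cross}, there are $O(\log N)$ such indices. Summing over dyadic $r$ gives $\sum\rho_j\le C\log N\diam\gamma$. The pieces have total length at least $\ell(\gamma)/2$, so one of them is as required.
\end{proof}

\section{Embedding a flow arc in a stream}

The next proposition gives no control of the width $\delta$. This does no harm, because the width will be paid for only once, after the iteration.

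\begin{proposition}[Embedding]\label{prop:embed}
Suppose that a flow arc of mass $N$ has $\ell(\gamma)=\Lambda\diam\gamma$, with $\Lambda\ge C\log N$. Then there are a stream $(H_1,\phi_1)$, of size $m_1$ and some width $\delta\le1$, and disjoint closed disks $D_j=\overline{D(x_j,b)}$, $x_j\in\R$, $1\le j\le J$, with the following properties. The map $\phi_1$ continues to a univalent map of each $D_j$ into $\D$, and, with $r_j=b|\phi_1'(x_j)|$,
\[
 J\le CN,\qquad Nb\le m_1\le CNb,\qquad\sum_jr_j\ge\frac{c\Lambda}{\log N}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: normalization.}
Apply Lemma~\ref{lem:piece} with a small absolute $\eta$. Shift $v$ and the parameter so that $[x',x'']=[0,X]$. The piece is long compared with its diameter, so $X\ge20$. Put
\[
 K=\phi\bigl([s,X]\times[-\tfrac12,\tfrac12]\bigr),\qquad
 K'=K\cap\{v\le0\},\qquad K''=K\cap\{v\ge0\}.
\]
Koebe's theorem gives $\diam K\asymp\diam K'\asymp\rho$ and $\diam K''\le C\eta\rho$, with constants independent of $\eta$. By \eqref{eq:BW}, $X\le CN$.

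After a similarity, the exterior Riemann map of $K$ is $\psi(\zeta)=\zeta+O(1/\zeta)$. Thus $\rho\asymp1$. By Beurling's estimate, the arc $\partial K\cap K''$ has harmonic measure $O(\sqrt\eta)$ from infinity. Fix $\eta$ so small that, after a rotation, this arc corresponds to a part of $\{|\arg\zeta|<\pi/3\}$. We also arrange that $z_*=\psi(-1)$ is not a corner of $K$.

\emph{Step 2: a uniform flow at infinity.}
Let $\Theta$ be smooth, with $\Theta=0$ on $(-\infty,0]$, $\Theta''>0$ on $(0,2)$, and $\Theta(x)=x-1$ for $x\ge2$. Then $u=\Theta(v)$ is continuous and subharmonic, and it vanishes on $K'$. Write $\zeta=e^{\tau+i\theta}$. The function $u\circ\psi$ is at most $N\tau$ plus the Poisson integral of its boundary values. Hence there is $M\asymp N$, $M\ge N$, such that
\[
 u(\psi(\zeta))<M\tau\qquad\text{if }\tau\ge1,\text{ or if }\tau>0\text{ and }|\theta|=\pi/2.
\]
Put
\[
 W(\zeta)=\Re\bigl(\log\zeta+\tfrac12(\zeta-\zeta^{-1})\bigr)=\tau+\sinh\tau\cos\theta.
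\]
Define $v_1=u$ on $K$, and outside $K$ let
\[
 v_1\circ\psi=
 \begin{cases}
 \max(u\circ\psi,MW),&|\theta|\le\pi/2,\\
 MW,&\pi/2\le|\theta|\le\pi.
 \end{cases}
\]
This function is continuous, and subharmonic off $\partial K$. At a boundary point with $|\theta|<\pi/2$ it touches $u$ from above. At one with $\pi/3<|\theta|<\pi$ it touches $0$ from above, since $\partial_\tau W>0$ there. The remaining point $z_*$ is removable. So $v_1$ is subharmonic in $\C$. Outside a fixed disk it is harmonic and equals $\frac M2\Re z+M\log|z|+O(1)$.

\emph{Step 3: a trajectory through the piece.}
Let $A$ be a large absolute constant. Form a smooth simple arc that follows $\psi([-A,-1])$, enters $K'$ orthogonally at $z_*$, runs inside $K'$ to $\phi(-1/2)$, and then follows $\phi([-1/2,X-1])$. On the part from $z_*$ to $\phi(0)$ we have $\nabla v_1=0$. On the rest, $\nabla v_1$ is a positive multiple of the tangent. Let $\gamma_0$ be a slightly larger closed subarc than this stationary part, disjoint from $K_*=K\cap\{v\ge3\}$.

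There is a smooth subharmonic function $v_2$ that vanishes on $K_*$, has gradient equal to the unit tangent on $\gamma_0$, has logarithmic growth, and is harmonic outside a small neighborhood of $\gamma_0\cup K_*$. To construct it, use tubular coordinates near $\gamma_0$ and take arclength plus a large multiple of the squared normal coordinate. Put $G=G_{\gamma_0\cup K_*}$ and take $\kappa$ small. Cut the function off in the region $\{3\kappa/2<G<5\kappa/2\}$ around $\gamma_0$. Then add a large multiple of $\Theta(G/\kappa-1)$, whose Laplacian is positive on $\{\kappa<G<3\kappa\}$.

Let $v_3=v_1+\eps v_2$. Then $\gamma_0$ is a trajectory of $\nabla v_3$ without stationary points. Fix $\eps>0$ small. By continuous dependence, $\gamma_0$ extends to a trajectory $z(t)$, $0\le t\le t_1$, which starts within distance $1$ of $\psi(-A)$ and contains $\phi([3,X-1]+iy_0)$ for some $|y_0|<1/8$. We have
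\[
 v_3(z)=\tfrac M2\Re z+\int\log|z-a|\,d\mu(a)+\mathrm{const},
\]
where $\mu\ge0$ has mass at most $M+1$ and is supported in $D(0,C)\setminus\operatorname{int}K_*$.

There is a finite number $B$ such that
\begin{equation}\label{eq:lip}
 |\nabla v_3(z)-\nabla v_3(z(t))|\le B|z-z(t)|
\end{equation}
for all $t$ and almost all $z$ within a fixed small distance of $z(t)$. Away from $z_*$ this follows from smoothness. Near $z_*$, the field $\nabla v_1$ is smooth up to $\partial K$ from either side, and both limits vanish at $z_*$, because $\nabla W(-1)=0$. If $z$ and $z(t)$ are on opposite sides of $\partial K$, transversality gives $|z-z_*|+|z(t)-z_*|=O(|z-z(t)|)$. This proves \eqref{eq:lip}.

\emph{Step 4: point sources.}
For each $k$ choose points $a_i\in\operatorname{supp}\mu$ so that $\frac1k\sum\delta_{a_i}\to\mu$ weakly. Put
\[
 h_k(z)=e^{kMz/2}\prod_i(z-a_i),\qquad V_k=\tfrac1k\nabla\log|h_k|.
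\]
Then $V_k\to\nabla v_3$ in $L^1_{\rm loc}$. We use an averaging argument familiar from the theory of rough flows \cite{DL}. The forward flow $Z_k(t,\cdot)$ of $V_k$ exists for all time, since $|h_k|$ increases along it. It is injective and preserves area. Thus, for a small disk $D$ about $z(0)$ and a large disk $D'$,
\[
 \int_D\int_0^{t_1}\bigl(\mathbf 1_{D'}|V_k-\nabla v_3|\bigr)(Z_k(t,\zeta))\,dt\,dA(\zeta)
 \le t_1\|V_k-\nabla v_3\|_{L^1(D')}\longrightarrow0.
\]
Use \eqref{eq:lip} and Gronwall's inequality, and let $D$ shrink slowly with $k$. We obtain a set of initial points of positive area whose trajectories stay within $o(1)$ of $z(t)$ on $[0,t_1]$.

The argument of $h_k$ is constant on each trajectory. Choose a trajectory on which it differs from the arguments of the finitely many nonzero critical values. Multiply $h_k$ by a constant to make it positive there. Since $h_k$ has no finite nonzero asymptotic value, the trajectory lies on $\varphi_k(\R)$, where $\varphi_k$ is a branch of $h_k^{-1}\circ\exp$ on a thin horizontal strip. As $A$ is large, $\Re V_k\ge M/4$ to the left of the initial point. Hence $\varphi_k(x)\to\infty$ as $x\to-\infty$.

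In the interior of $K_*$ the fields converge locally uniformly. After multiplying $h_k$ by a positive constant, we therefore have $\frac1k\log h_k(\phi(w))\to w-iy_0$ there, for the branch that is real on the trajectory. Consequently $\varphi_k(kw)$ continues univalently to each disk $|w-j|\le1/4$, for integers $4\le j\le X-2$, and converges to $\phi(w+iy_0)$.

Fix a large $k$, and take $b=k/4$ and the centers $kj$. Then
\[
 \sum_jb|\varphi_k'(kj)|\asymp\sum_j|\phi'(j)|\asymp\ell(\phi([0,X]))\ge c\Lambda/\log N.
\]
Finally put $H_1(z)=h_k(A_1z)$ and $\phi_1=\varphi_k/A_1$, with a large absolute $A_1$. This is a stream of size $kMA_1/2$ with the required properties.
\end{proof}

\section{Quasiconformal substitution}

We now place a copy of an arbitrary stream in each disk $\phi_1(D_j)$. The flux of the new sources is absorbed by a slight shear on each side of the axis.

\begin{proposition}[Substitution]\label{prop:surgery}
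In the situation of Proposition~\ref{prop:embed}, let $(H,\phi)$ be a stream of size $m\ge b$, width $\delta$ and length $l$. Then there is a stream of width $\delta$, of size between $m$ and $CmN\log N$, and of length at least $cl\Lambda/(\log N)^2$.
\end{proposition}

\begin{proof}
Let $A$ be a large absolute constant. Let $M$ be the least integer for which $R=Mb/m\ge A\log N$. Then $R\le A\log N+1$.

\emph{Step 1: the local model.}
Write $H(\zeta)=e^{m\zeta}p(\zeta)$, and multiply $H$ by a positive constant so that $|p(-R)|=1$. Let $\lambda_0$ and $\lambda_1$ be the branches of $\log p$, on $\Re\zeta<-10$ and $\Re\zeta>10$ respectively, for which $m\zeta+\lambda_i$ is real on the axis. Continue $\lambda_0$ through the upper and lower halves of $\{|\zeta|\ge R/8\}$ to obtain $\lambda_+$ and $\lambda_-$. By Lemma~\ref{lem:shape}, on $R/8\le|\zeta|\le R$ all these branches are $O(m)$, and their derivatives are $O(m/R)$. On the right, $\lambda_\pm=\lambda_1+2\pi ik_\pm$ with integers $k_\pm=O(m)$.

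Let $\beta$ be $0$ on $(-\infty,-R/8]$, $1$ on $[R/8,\infty)$, and linear in between. Let $\kappa$ be $1$ on $|\zeta|\le R/2$, $0$ on $|\zeta|\ge R$, and linear in $|\zeta|$ in between. Define $\widetilde H=H$ on $|\zeta|\le R/2$, and
\[
 \widetilde H(\zeta)=\exp\bigl(m\zeta+\kappa\lambda_\pm+2\pi ik_\pm(1-\kappa)\beta(\Re\zeta)\bigr),
 \qquad|\zeta|\ge R/2,\quad\pm\Im\zeta\ge0.
\]
The definitions agree where they overlap. The exponent differs from $m\zeta$ by a function with gradient $O(m/R)$. So $\widetilde H$ is quasiregular with dilatation $1+O(1/R)$.

On $\Re\zeta\le-R/8$ we have $\widetilde H=\exp(m\zeta+\kappa\lambda_0)$, where $\kappa\lambda_0/m$ is bounded and has Lipschitz constant $O(1/R)$. This exponent is injective, and its inverse is defined for $\Re w\le-mR/4$. On the strip $|\Im w|<\delta$, the inverse equals $\phi$ when $\Re w=-mR/4$, and equals $w/m$ exactly when $|w|\ge mR$ or $\kappa\lambda_0$ vanishes. The same holds on the right. By Lemma~\ref{lem:shape}, $|\phi(w)|<R/2$ for $|\Re w|\le mR/4$. We thus obtain a continuous map $\widetilde\phi$ on the strip with $\widetilde H\circ\widetilde\phi=\exp$, such that
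\[
 \widetilde\phi=\phi\ \text{ if }|\Re w|\le mR/4,\qquad
 |\widetilde\phi|<R\ \text{ if }|w|<mR,\qquad
 \widetilde\phi=w/m\ \text{ if }|w|\ge mR.
\]

\emph{Step 2: gluing.}
Put $\varphi_j(\zeta)=\phi_1(x_j+m\zeta/M)$ for $|\zeta|\le R$, so that $H_1^M\circ\varphi_j=e^{Mx_j+m\zeta}$. The images are disjoint, because $\log|H_1|$ takes disjoint ranges on them. Each image meets the axis of $H_1$ only in $\varphi_j([-R,R])$. Let $\Omega_\pm$ be the upper and lower sides of that axis. Define $\widehat H\circ\varphi_j=e^{Mx_j}\widetilde H$, and on the rest of $\overline{\Omega_\pm}$ put
\[
 \widehat H=H_1^M\exp\Bigl(2\pi ik_\pm\sum_j\beta\bigl(\tfrac Mm(\log|H_1|-x_j)\bigr)\Bigr).
\]
The formulas agree on the boundaries of the disks. On the axis outside the disks, the sum is an integer. So $\widehat H$ is continuous. In the local coordinate $w=\log H_1^M$, the last formula is $\exp(w+i\alpha(\Re w))$ with $\alpha'=O(1/R)$. Hence $\widehat H$ is $K$-quasiregular, where $K=1+O(1/R)\le3/2$.

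On $|\Im w|<\delta$, put $\widehat\phi(w)=\varphi_j(\widetilde\phi(w-Mx_j))$ if $w/M\in D_j$, and $\widehat\phi(w)=\phi_1(w/M)$ otherwise. In the second case the sum above is again an integer. Thus $\widehat\phi$ is continuous and $\widehat H\circ\widehat\phi=\exp$.

\emph{Step 3: straightening.}
Write $\widehat H=H_2\circ\Psi$, where $H_2$ is entire and $\Psi$ is a $K$-quasiconformal map of $\C$ fixing $0$ and $1$. The function $H_2$ has order at most $3/2$. It has at most $Mm_1+Jm\le CMm_1$ zeros, all in $\Psi(\overline\D)\subset D(0,C)$. Hence $H_2=e^{\nu z}p_2(z)$ for a polynomial $p_2$.

Outside $\D$ we have $|\widehat H|=|H_1|^M$. On a large circle $|z|=\rho$, the oscillation of $\log|\widehat H|$ is therefore $Mm_1(2\rho+O(1))$. The image of this circle under $\Psi$ lies in an annulus about $0$ of bounded ratio, on which $\log|p_2|$ oscillates by $O(Mm_1)$. Taking for $\rho$ a large absolute constant gives $|\nu|\asymp Mm_1$.

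The map $\phi_2=\Psi\circ\widehat\phi$ is a continuous solution of $H_2\circ\phi_2=\exp$, so it is holomorphic and univalent. It tends to infinity at the left end of the strip. After a rotation and a dilation by an absolute factor, which we choose to bring $\Psi(\D)$ into $\D$, the pair $(H_2,\phi_2)$ is a stream of width $\delta$. Its size lies between $Mm_1\ge m$ and $CMm_1\le CmN\log N$.

\emph{Step 4: length.}
The new axis contains the disjoint sets $\Psi\circ\varphi_j(\phi(\R)\cap\D)$. The map $\Psi\circ\varphi_j$ is conformal on $D(0,R/2)$, and $|\Psi(z)-\Psi(z')|\ge c|z-z'|^K$ on $\D$. So the image of $D(0,R/2)$ contains a disk of radius $cr_j^K$ about the image of $0$. By the Schwarz lemma and Koebe's theorem, $|(\Psi\circ\varphi_j)'|\ge cr_j^K/R$ on $\D$.

If $r_j\ge N^{-2}$, then $r_j^K\ge cr_j$. The other indices contribute $O(1)$ to $\sum r_j$, which is negligible because $\Lambda/\log N$ is large. The new length is therefore at least $cl\sum r_j/R\ge cl\Lambda/(\log N)^2$.
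\end{proof}

\begin{proposition}[Sharp exponent for flow arcs]\label{prop:L}
With $\sigma$ as in \eqref{eq:sigma},
\[
 L(N)\le C(\log N)^2\,(CN\log N)^\sigma.
\]
\end{proposition}

\begin{proof}
Take a flow arc with ratio $\Lambda$. Let $P=CN\log N$ and $q=c\Lambda/(\log N)^2$ be the factors in Proposition~\ref{prop:surgery}. We must show that $q\le P^\sigma$, and we may assume that $q>1$. If $c$ is small enough, Proposition~\ref{prop:embed} then applies.

Start from $H_1$ and substitute $k$ times. We obtain a stream of width $\delta$, size at most $m_1P^k$, and length at least $l_1q^k$, where $l_1>0$ is the length of $H_1$. Its $\lceil1/\delta\rceil$-th power shows that
\[
 T\bigl(\lceil1/\delta\rceil m_1P^k\bigr)\ge l_1q^k\qquad(k\ge1).
\]
Since $T$ is nondecreasing, $\sigma\ge\log q/\log P$.
\end{proof}

\section{Integral means and the upper bound for the exponent}

We first state the external result that is needed.

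\begin{theorem}[Binder--Ivrii--Prause--Smirnov \cite{BIPS}]\label{thm:BIPS}
Let $0<t<2$, $\beta>t^2/4$ and $A>1$. If $h$ is univalent in $\D$, $|h|\le A$ and $|h'(0)|\ge1/A$, then
\[
 \int_0^{2\pi}|h'(re^{i\theta})|^t\,d\theta\le C(t,\beta,A)\,(1-r)^{-\beta},\qquad0<r<1.
\]
\end{theorem}

In \cite{BIPS} this is stated as the bound $B_b(t)\le t^2/4$ for the universal spectrum. The constants in its proof depend on $h$ only through $\sup|h|$ and the behavior of $h$ on a fixed compact subdisk, so they are uniform in the compact class above.

\begin{proposition}[Upper bound]\label{prop:upper}
We have $\sigma\le1-1/\sqrt2$.
\end{proposition}

\begin{proof}
Take a stream $(H,\phi)$ of width $1$ and size at most $m$. Let $F$ map $\HH$ conformally onto the upper side of its axis, with $F(\infty)=\infty$ and $F(0)\in\D$. By Lemma~\ref{lem:shape} and the Herglotz representation, we can scale $F$ so that $|\Im F(\zeta)-\Im\zeta|\le A_0$. We claim that
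\begin{equation}\label{eq:Fsize}
 1+|F(\zeta)|\asymp1+|\zeta|.
\end{equation}
Indeed, a bi-Lipschitz vertical shear of bounded displacement straightens the axis outside a fixed disk. After this shear and a reflection, $F^{-1}$ becomes a uniformly quasiconformal embedding of the exterior of a fixed disk, fixing $\infty$ and omitting $0$. It maps each large circle $|z|=\rho$ to a curve around $0$ on which the modulus varies by a bounded factor. The height of this curve is $\rho+O(1)$, and \eqref{eq:Fsize} follows.

The function $H\circ F$ is positive and increasing on $\R$. By reflection it is entire, and by \eqref{eq:Fsize} it has exponential type $O(m)$. Hence
\[
 H(F(\zeta))=\mathrm{const}\cdot e^{\lambda\zeta}\prod_{j=1}^k(\zeta-b_j)(\zeta-\overline{b_j}),
 \qquad b_j\in\HH,\quad k\le m,\quad0\le\lambda\le Cm.
\]
Put $Q(\zeta)=\lambda+2\sum(\zeta-\overline{b_j})^{-1}$. On $\R$ we have $\Re Q=(\log H\circ F)'>0$ and $\Im Q\le0$. Therefore $\Im Q^2\le0$ on $\R$. The rational function $Q^2-\lambda^2=4k\lambda/\zeta+O(\zeta^{-2})$ has no poles in $\overline\HH$, so
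\[
 \int_\R|\Im Q^2|=4\pi k\lambda\le Cm^2.
\]
Kolmogorov's weak-type inequality for the conjugate function gives $|\{|Q^2-\lambda^2|>s\}|\le Cm^2/s$ for $s>0$. It follows that
\begin{equation}\label{eq:weak}
 \int_E|Q|\le Cm|E|^{1/2}\qquad\text{for }E\subset[-C,C].
\end{equation}

Consider the arcs $\phi([j,j+1])$, $j\in\mathbb Z$, that meet $\D$. They lie in a fixed disk, since $|\phi'|\le9/8$ wherever $|\phi|\ge10$. Let $l_j$ be their lengths and $I_j\subset[-C,C]$ their preimages under $F$. For dyadic $\omega$, let $\mathcal J_\omega$ be the set of indices with $\omega\le|I_j|<2\omega$. Since $\int_{I_j}\Re Q=1$, inequality \eqref{eq:weak} gives
\[
 \#\mathcal J_\omega\le Cm^2\omega.
\]

The map $F^{-1}\circ\phi$ extends by reflection to a univalent map of the whole strip. By Koebe's theorem, $|F'|\asymp l_j/\omega$ within distance $c\omega$ of $I_j$, for $j\in\mathcal J_\omega$. Apply Theorem~\ref{thm:BIPS}, with $1-r$ a small multiple of $\omega$, to $1/(F+2iA_0)$ composed with a fixed M\"obius map $\D\to\HH$. The hypotheses hold uniformly, by \eqref{eq:Fsize} and the estimate $F'=1+O(1/\Im\zeta)$. With constants now depending on $t$ and $\beta$, we get
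\[
 \sum_{j\in\mathcal J_\omega}l_j^t\le C\omega^{t-1-\beta}.
\]
For $t>1$, H\"older's inequality yields
\[
 \sum_{j\in\mathcal J_\omega}l_j\le Cm^{2-2/t}\omega^{(2t-2-\beta)/t}.
\]
If $4-2\sqrt2<t<2$, we can choose $t^2/4<\beta<2t-2$. Summing over dyadic $\omega\le C$ gives $T(m)\le Cm^{2-2/t}$. Now let $t\downarrow4-2\sqrt2$.
\end{proof}

\section{Julia curves and the lower bound for the exponent}

For $0<|a|,|b|<1$, put
\[
 R_{a,b}(z)=z\,\frac{z+a}{1+bz}.
\]
We use the following standard facts \cite{CG,Milnor}. The map is hyperbolic, and its Julia set is a quasicircle separating the basins of $0$ and $\infty$. On these basins it is conformally conjugate to the Blaschke products $R_{a,\bar a}$ and $R_{b,\bar b}$. The conjugacies extend to the boundary and preserve the measures of maximal entropy. Let $\mu$ be this measure for $R_{a,b}$, and write
\[
 \chi(a,b)=\int\log|R_{a,b}'|\,d\mu,\qquad\chi_a=\chi(a,\bar a).
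\]

\begin{proposition}[Lower bound]\label{prop:julia}
We have
\[
 \sigma\ge\frac{\log2-\chi(a,b)}{\max\{\chi_b,\ \frac12(\chi_a+\log2)\}}.
\]
\end{proposition}

\begin{proof}
Put
\[
 d=\frac{\log2}{\chi_a}\le1,\qquad\alpha=\frac{\chi(a,b)}{\chi_a},\qquad
 \beta=\frac{\chi_b}{\chi_a},\qquad\theta=\frac{1+d}2.
\]
Fix a small $\eps>0$. In this proof constants may depend on $a,b,\eps$, but not on the scale $\delta$, which tends to $0$.

\emph{Step 1: a sawtooth strip.}
Let $F$ map $\HH$ conformally onto the basin $\Omega$ of $0$. Extend it quasiconformally to the sphere, normalized by $F(-100i)=\infty$. Let $\nu$ be the pullback of $\mu$, and let $\omega$ be harmonic measure on $\partial\Omega$ from infinity.

By the ergodic theorem and bounded distortion, the $k$-th Markov arc about a $\mu$-typical point has measure $2^{-k}$, diameter $e^{-k(\chi(a,b)+o(1))}$, and inner and outer harmonic measures $e^{-k(\chi_a+o(1))}$ and $e^{-k(\chi_b+o(1))}$. Adjacent arcs are comparable in each of these senses. So there is a set $E\subset[0,1]$ with $\nu(E)>0$ such that every interval $I$ of radius $r\le2$ centered in $E$ satisfies
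\begin{equation}\label{eq:typical}
 cr^{d+\eps}\le\nu(I)\le Cr^{d-\eps},\qquad
 \diam F(I)\ge cr^{\alpha+\eps},\qquad\omega(F(I))\ge cr^{\beta+\eps}.
\end{equation}

Let $E_\delta$ be a maximal $3\delta$-separated subset of $E$. It has at least $c\delta^{-d+\eps}$ points. Put $\rho(x)=\delta+\min\{1,\dist(x,E_\delta)\}$. Let $\varphi$ map $\{|\Im w|<3\}$ conformally onto the polygonal strip
\[
 \{x+iy:\tfrac\eps4\rho(x)<y<\tfrac\eps2\rho(x)\},
\]
preserving the two ends. By the maximum principle, $|\arg\varphi'|\le\eps/2$. For $|\Im w|\le2$, both sides of the strip have harmonic measure at least $1/6$ at $\varphi(w)$. The theorems of Beurling and Koebe then give $|\varphi'(w)|\asymp\rho_w$, where $\rho_w=\rho(\Re\varphi(w))$.

\emph{Step 2: the potential near the strip.}
Put $A=\delta^{-\theta-3\eps}$, and define $g$ on $\HH$ by $g(i)=0$ and
\[
 g'=Ae^{-i\pi/4}\mathcal H^{1/2-\eps},\qquad
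 \mathcal H(\zeta)=\int_{-1}^2\frac{i\,d\nu(x)}{\zeta-x}.
\]
Since $\Re\mathcal H>0$, the function $g_1=g\circ\varphi$ satisfies $-\pi/2+\eps\le\arg g_1'\le-\eps$. Set
\[
 \Phi(w)=\tfrac12\bigl(g_1(w)+\overline{g_1(\bar w)}\bigr).
\]
Then $\Phi$ is real on $\R$, and $|\arg\Phi'|\le\pi/2-\eps$, so $\Phi$ is univalent. Since $\Re g_1$ increases with $\Im w$, we have $\Re g_1\ge\Re\Phi$ for $\Im w\ge0$, with equality on $\R$.

Suppose that $|\Im w|\le2$ and $|\Re\varphi(w)|\le6$. A dyadic summation in \eqref{eq:typical} gives $c\rho_w^{d-1+\eps}\le|\mathcal H(\varphi(w))|\le C\rho_w^{d-1-\eps}$. Therefore
\begin{equation}\label{eq:speed}
 c\delta^{-\eps}\le cA\rho_w^{\theta+2\eps}\le|\Phi'(w)|\le CA\rho_w^{\theta-2\eps}.
\end{equation}

Let $O$ be the part of $(-5,5)\times(0,5)$ above the graph $\varphi(\R-2i)$. Define $u$ on $F(\overline O)$ by letting $u\circ F$ equal $\Re g$ above $\varphi(\R)$ and $\Re\Phi\circ\varphi^{-1}$ below it. The inequality $\Re g_1\ge\Re\Phi$ shows that $u$ is subharmonic. Also $|u|\le CA$, because $|\mathcal H(\zeta)|\le1/\Im\zeta$.

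\emph{Step 3: extension to the plane.}
Choose real $s,t$ with $\Re\varphi(s)=-4$ and $\Re\varphi(t)=4$, and let
\[
 K=F\circ\varphi([s,t]\times[-1,0]).
\]
Let $V$ be the bounded harmonic function outside $K$ with boundary values $u$. Put $N_0=\delta^{-\max(\theta,\beta)-6\eps}$. We claim that, with $N=CN_0\log N_0$,
\begin{equation}\label{eq:major}
 V+NG_K\ge u\qquad\text{on }\partial F(O).
\end{equation}
Since $|V|+|u|\le CN_0$, this is clear wherever $G_K\ge c$. In particular, it holds on the images of the three straight sides of $O$.

On the remaining side write $z_x=F(\varphi(x-2i))$ and $\tau_x=G_K(z_x)\le C$. The vertical segment from $\varphi(x-2i)$ down to height $-\rho_x$ stays at distance at least $c\rho_x$ from $F^{-1}(K)$. By quasiconformality and Harnack's inequality, $G_K\circ F\asymp\tau_x$ along it. At its lower end we use $G_K\ge G_{\overline\Omega}$. There $G_{\overline\Omega}\circ F\asymp\omega(F(I))$, where $I$ has radius $\rho_x$ and is centered at the nearest point of $E_\delta$. Thus $\tau_x\ge c\rho_x^{\beta+\eps}$, and \eqref{eq:speed} gives
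\begin{equation}\label{eq:compare}
 1\le|\Phi'(x+iy)|\le CN_0\tau_x\qquad(|y|\le2).
\end{equation}
If $|\Re\varphi(x)|\ge2$, then $\tau_x\ge c$ and \eqref{eq:major} holds at $z_x$.

Let $\psi$ be the exterior Riemann map of $K$. The map $\psi^{-1}\circ F\circ\varphi$ extends univalently by reflection across $(s,t)-i$. For $s+1\le x\le t-1$, Koebe's theorem shows that its derivative at $x-i$ has modulus $\asymp\tau_x$, and that its value $\xi_x$ there is within $C\tau_x$ of $\psi^{-1}(z_x)$. By \eqref{eq:compare}, $u\circ\psi$ is $CN_0$-Lipschitz along the arc formed by the points $\xi_x$. If $|\Re\varphi(x)|\le2$, this arc extends a distance at least $c$ on both sides of $\xi_x$, because $\tau\ge c$ near its ends. Together with $|u|\le CN_0$, this gives
\[
 |u(\psi(\xi))-u(z_x)|\le CN_0\,|\xi-\psi^{-1}(z_x)|\qquad(|\xi|=1).
\]
Integration against the Poisson kernel yields $|V(z_x)-u(z_x)|\le CN_0\tau_x\log(2+1/\tau_x)$. Since $1/\tau_x\le CN_0$, the claim \eqref{eq:major} follows.

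By the maximum principle, \eqref{eq:major} holds throughout $F(O)\setminus K$. So the function $v$ that equals $u$ on $K$ and $V+NG_K$ outside $K$ is continuous and subharmonic in $\C$. It equals $N\log|z|+O(1)$ at infinity.

\emph{Step 4: the flow arc.}
By \eqref{eq:speed} and Koebe's theorem, for small $\delta$ the set $\Phi([s,t]\times[-1,0])$ contains $[\Phi(s+1),\Phi(t-1)]\times[-2,0]$. Hence $\phi(w)=F\circ\varphi\circ\Phi^{-1}(w-i)$ defines a flow arc of mass $N$ and bounded diameter. Its preimage under $F$ runs in the sawtooth strip over all of $[-2,2]$. By quasisymmetry and \eqref{eq:typical}, the part over $[x-\delta,x+\delta]$ has length at least $c\delta^{\alpha+\eps}$ for each $x\in E_\delta$. Therefore
\[
 L(N)\ge c\delta^{\alpha-d+2\eps}.
\]
Compare this with Proposition~\ref{prop:L}, let $\delta\to0$, and then let $\eps\to0$. We obtain $\sigma\ge(d-\alpha)/\max(\theta,\beta)$, which is the assertion.
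\end{proof}

\section{Proof of the main theorem}\label{sec:final}

Let $\sigma$ be defined by \eqref{eq:sigma}. Proposition~\ref{prop:upper} gives $\sigma\le1-1/\sqrt2$. Proposition~\ref{prop:maze} gives $S(n)\ge n^{\sigma-o(1)}$, using only zeros on the unit circle. Propositions~\ref{prop:halving} and~\ref{prop:L} give
\[
 S(n)\le Cn^\sigma(\log n)^{3+\sigma}.
\]
Hence $\log S(n)/\log n\to\sigma$.

For $a=-0.3+0.88i$ and $b=-0.24+0.78i$, Appendix~\ref{app} shows that
\[
 \chi(a,b)<0.52,\qquad\chi_a<1.454,\qquad\chi_b<1.071.
\]
Proposition~\ref{prop:julia} then gives $\sigma>0.173/1.074>0.16$. \qed

\begin{remark}
The same inequalities show that $T(m)=m^{\sigma+o(1)}$ and $L(N)=N^{\sigma+o(1)}$. Thus Erd\H{o}s's problem, the problem for streams, and the problem for gradient lines of subharmonic functions have one common exponent. Its exact value remains open. The proof of Proposition~\ref{prop:upper} uses only one side of the axis, and we do not expect either numerical bound to be sharp.
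\end{remark}

\appendix
\section{Three Lyapunov exponents}\label{app}

We derive the special case of DeMarco's formula \cite{DeMarco} that we need. Let $U(z)=U_{a,b}(z)=\int\log|z-\zeta|\,d\mu(\zeta)$. The preimages of $\zeta$ under $R_{a,b}$ are the roots of $z^2+az-\zeta(1+bz)$, and $\mu$ gives them equal weight. Hence
\begin{equation}\label{eq:functional}
 2U(z)=\log|1+bz|+U(R_{a,b}(z)),\qquad U(0)=0,\qquad
 2U(-1/b)=\log\frac{|1-ab|}{|b|^2}.
\end{equation}
Inversion conjugates $R_{a,b}$ to $R_{b,a}$, so $U_{a,b}(1/z)=U_{b,a}(z)-\log|z|$.

Let $t=\sqrt{1-ab}$, with $\Re t>0$. The critical points are $c_0=-a/(1+t)$ and $\tilde c_0=-(1+t)/b$, and
\[
 R_{a,b}'(z)=\frac{(z-c_0)(z-\tilde c_0)}{b\,(z+1/b)^2},\qquad
 1+bc_0=t,\qquad R_{a,b}(c_0)=-c_0^2.
\]
Integrating $\log|R_{a,b}'|$ and using \eqref{eq:functional}, we get
\[
 \chi(a,b)=\log\Bigl|1+\frac1t\Bigr|
 +\frac12U_{a,b}\Bigl(\frac{-a^2}{(1+t)^2}\Bigr)
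 +\frac12U_{b,a}\Bigl(\frac{-b^2}{(1+t)^2}\Bigr).
\]

The function $\Delta(z)=U(z)-\log(1+|z|)$ is bounded above. Since $|1+bz|(1+|R_{a,b}(z)|)\le(1+|z|)^2$, it satisfies $2\Delta\le\Delta\circ R_{a,b}$. Thus $\Delta\le0$, and $U(z)\le|z|$. Put
\[
 c_1=-\frac{a^2}{(1+t)^2},\qquad c_{k+1}=R_{a,b}(c_k),\qquad
 s(a,b)=\sum_{k=1}^62^{-k}\log|1+bc_k|+2^{-6}|c_7|.
\]
Six applications of \eqref{eq:functional} give
\[
 \chi(a,b)\le\log|1+1/t|+\tfrac12\bigl(s(a,b)+s(b,a)\bigr).
\]
By complex conjugation, $s(\bar a,a)=s(a,\bar a)$. For $a=-0.3+0.88i$ and $b=-0.24+0.78i$, the values are as follows, each to within $10^{-4}$.

\begin{center}\small
\begin{tabular}{c r r r r}
\toprule
 &$(a,b)$&$(b,a)$&$(a,\bar a)$&$(b,\bar b)$\\
\midrule
$c_1$&$0.1444+0.0799i$&$0.1147+0.0547i$&$0.3656+0.2820i$&$0.2212+0.1504i$\\
$c_2$&$-0.0943+0.1494i$&$-0.0561+0.1021i$&$-0.3599+0.2609i$&$-0.1664+0.1581i$\\
$c_3$&$-0.1064-0.1850i$&$-0.0713-0.0921i$&$-0.1189-0.4145i$&$-0.0838-0.1828i$\\
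$c_4$&$0.1467+0.0059i$&$0.0781-0.0160i$&$0.3780+0.0473i$&$0.1542-0.0088i$\\
$c_5$&$-0.0129+0.1359i$&$0.0042+0.0625i$&$-0.1387+0.3298i$&$-0.0219+0.1225i$\\
$c_6$&$-0.1461-0.0689i$&$-0.0567-0.0128i$&$-0.2578-0.2302i$&$-0.0947-0.0481i$\\
$c_7$&$0.1175-0.0701i$&$0.0276-0.0374i$&$0.2874-0.1420i$&$0.0628-0.0594i$\\
\midrule
$s$&$-0.0534$&$-0.0478$&$0.1406$&$0.0656$\\
$\log|1+1/t|$&$0.5703$&$0.5703$&$1.3125$&$1.0044$\\
\bottomrule
\end{tabular}
\end{center}

Consequently $\chi(a,b)<0.52$, $\chi_a<1.454$ and $\chi_b<1.071$.

\end{document}
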